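# A short direct proof of Caulfield's theorem on expansions of the real field by complex subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S=\Gamma\varepsilon^{\mathbb Z}$, where $\Gamma$ is a finite rank subgroup of the unit circle. For dense $\Gamma$, Caulfield proved that every set definable in $(\overline{\mathbb R},S)$ is a Boolean combination of sets defined by existential quantification over $S$, and that every open definable set is definable in $(\overline{\mathbb R},\varepsilon^{\mathbb Z})$. We derive both statements from one induction on formulas, carried out in $\mathbb R$ itself. The proof uses no axiomatization, saturated models, back-and-forth or valuation theory.

## 1. Introduction

Let $\overline{\mathbb R}=(\mathbb R,<,+,\cdot)$, identify $\mathbb C$ with $\mathbb R^2$, and let $\mathbb T$ be the unit circle. "Definable" allows parameters. Fix a finite rank subgroup $\Gamma$ of $\mathbb T$ and a real number $\varepsilon>0$, and put $\Delta=\varepsilon^{\mathbb Z}$ and $S=\Gamma\Delta$. Call a set **basic** if it has the form
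$$\{x\in\mathbb R^m:\exists z\in S^k\ (x,z)\in W\},\qquad W\subseteq\mathbb R^{m+2k}\text{ semialgebraic}.$$

**Theorem.**

1. *Every $X\subseteq\mathbb R^m$ definable in $(\overline{\mathbb R},S)$ is a Boolean combination of basic sets. In fact, $X$ is a union of $m+1$ differences of basic sets.*
2. *Every open set definable in $(\overline{\mathbb R},S)$ is definable in $(\overline{\mathbb R},\Delta)$.*

### Previous work

For dense $\Gamma$, and without the bound $m+1$, this is the main theorem of Caulfield [C1, Theorem A]; see also [C2]. Earlier, van den Dries [D1] treated $\Delta$ alone, van den Dries and Günaydın [DG] treated dense subgroups of $\mathbb R_{>0}$, and Belegradek–Zilber [BZ] and Günaydın [G] treated $\Gamma$ alone.

Caulfield's proof is the only one I know of. It has four stages:

- It axiomatizes the structure.
- It builds a four-case back-and-forth system between saturated models. This uses the valuation inequality, freeness of field extensions, and embedding lemmas from [G] for ordered and oriented groups.
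- It reduces formulas to "special formulas", and then eliminates quantifiers in the two groups.
- For part 2, it verifies a criterion of Boxall and Hieronymi [BH] about types. This uses the back-and-forth again, together with Tychonievich's description [Ty] of the sets definable in $(\overline{\mathbb R},\Delta)$.

Explicit elimination procedures are known for $2^{\mathbb Z}$ (Avigad–Yin [AY]) and for the structures of [DG] (Towsner [To]). They do not cover $S$.

### What is new

The contribution is the proof, which bypasses all four stages. In particular, the axiomatization [C1, Theorem B] is neither used nor reproved. We show directly that every definable set is basic outside a "thin" exceptional set. There are two ideas.

- Outside a thin set, a polynomial equation between real variables and group variables constrains only the group variables, and confines them to finitely many cosets. The remaining conditions are open, so a coset can be replaced by its closure. This handles negation.
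- A nonempty open subset of $\mathbb R$ is uncountable, while $S$ is countable. This handles real quantifiers.

Part 1 then follows by descending through the exceptional sets, and part 2 by taking closures.

Besides textbook facts, we use three classical results, all of which are also used in [C1].

**(T) Tarski–Seidenberg.** The sets definable in $\overline{\mathbb R}$ are semialgebraic.

**(P) Presburger.** The sets definable in $(\mathbb Z,+,<)$ are finite unions of sets given by finitely many affine inequalities and congruences.

**(U) Unit equations** [ESS, Theorem 1.1]. If $H\le\mathbb C^\times$ has finite rank and $c_1,\dots,c_r\in\mathbb C^\times$, then $c_1u_1+\dots+c_ru_r=1$ has only finitely many solutions $u\in H^r$ in which no nonempty subsum vanishes.

No result about $(\overline{\mathbb R},\Gamma)$ or $(\overline{\mathbb R},\Delta)$ is assumed.

### Conventions

We may assume $\varepsilon\ge1$. The group $S$ is countable, and is the direct product of $\Gamma=S\cap\mathbb T$ and $\Delta=S\cap\mathbb R_{>0}$. Tuples are multiplied coordinatewise, and $C_y=\{z:(y,z)\in C\}$ denotes a fibre.

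By (T), any condition built from basic conditions using $\wedge$, $\vee$ and existential quantifiers over $\mathbb R$, $S$, $\Gamma$ or $\Delta$ is basic. Call a map basic if its graph is. Basic maps include the semialgebraic ones and are closed under composition. Images and preimages of basic sets under basic maps are basic.

Let $H$ be $\Gamma$ or $\Delta$, and put $H^{[e]}=\{h^e:h\in H\}$. For $e\ge1$ this subgroup has finite index. Indeed, if $H$ has rank $r$, each finitely generated subgroup has cyclic torsion and so needs at most $r+1$ generators. Hence $|H/H^{[e]}|\le e^{r+1}$.

A *monomial* on $H^n$ is a function $\mu(u)=cu_1^{k_1}\cdots u_n^{k_n}$ with $c\in H$ and $k_i\in\mathbb Z$. A subset of $H^n$ is **linear** if it is defined by finitely many equations $\mu(u)=1$. A subset of $S^n$ is **linear** if it equals $C_\Gamma C_\Delta$ with $C_\Gamma\subseteq\Gamma^n$ and $C_\Delta\subseteq\Delta^n$ linear. Linear sets are basic.

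## 2. Three lemmas about the groups

The first lemma is a form of van den Dries's theorem [D1]. The comparison of dominant terms in its proof also appears in [AY].

**Lemma 1.** *If $W\subseteq\mathbb R^{m+l}$ is semialgebraic, then $\{x:\forall\delta\in\Delta^l\ (x,\delta)\in W\}$ is basic.*

*Proof.* This is trivial for $\varepsilon=1$, so let $\varepsilon>1$. Define a basic map $\lambda:\mathbb R\to\Delta$ by $\lambda(0)=1$ and $\lambda(t)\le|t|<\varepsilon\lambda(t)$ for $t\ne0$.

Call a condition on $(x,\delta)\in\mathbb R^m\times\Delta^l$ *separated* if it is equivalent to $(\tau(x),\delta)\in\Pi$, where $\tau:\mathbb R^m\to\Delta^p$ is basic and $\Pi$ is definable in $(\Delta,\cdot,<)\cong(\mathbb Z,+,<)$. Separated conditions are closed under Boolean operations, quantification of the variables $\delta$, and substitution of basic maps for $x$ and monomials for $\delta$. A semialgebraic condition on $x$ alone is separated: take an indicator function $\tau$ with values in $\{1,\varepsilon\}$.

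We show by induction on $r$ that
$$x_1\delta_1+\dots+x_r\delta_r>0\tag{1}$$
is separated. The case $r=0$ is trivial. Fix an integer $M\ge1$ with $\varepsilon^{M-1}\ge r$, and put $a_i=\lambda(x_i)\delta_i\in\Delta$. By considering a largest $a_i$, we see that one of the following finitely many separated conditions always holds.

- $x_i=0$. Then the $i$th term of (1) can be dropped.
- $x_i\neq0$ and $a_i\ge\varepsilon^Ma_j$ for all $j\ne i$. Then $|x_i|\delta_i\ge a_i\ge r\varepsilon a_j>r|x_j|\delta_j$ for $j\neq i$, so (1) is equivalent to $x_i>0$.
- $a_i=\varepsilon^ea_j$, where $i\ne j$ and $0\le e<M$. Then two terms merge into one, whose coefficient is a basic function of $x$:
$$x_i\delta_i+x_j\delta_j=\bigl(\varepsilon^ex_i\lambda(x_j)/\lambda(x_i)+x_j\bigr)\delta_j.$$

In each case (1) is equivalent to a separated condition, directly or by induction. So (1) is separated.

By substitution, every polynomial inequality $Q(x,\delta)>0$ is separated. Hence so is $(x,\delta)\in W$, and the set in the lemma has the form $\tau^{-1}(\Pi)$. By (P), $\Pi$ is a finite union of finite intersections of sets given by conditions $\mu(u)\le1$ and $\mu(u)\in\Delta^{[e]}$, with $\mu$ a monomial. So $\Pi$ and $\tau^{-1}(\Pi)$ are basic. ∎

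The second lemma is Laurent's standard deduction [L] from (U).

**Lemma 2.** *If $Z\subseteq\mathbb R^{2n}$ is a real algebraic set, then $Z\cap S^n$ is a finite union of linear sets.*

*Proof.* Consider a solution $s\in S^r$ of a fixed equation $\sum c_is_i=0$ with $c_i\in\mathbb C^\times$. Partition the sum into minimal vanishing subsums. Dividing each subsum by one of its terms and applying (U), we find that the ratios $s_i/s_j$ within it have only finitely many possible values. Conversely, any tuple with the same ratios within each block is a solution. So the solution set is a finite union of sets defined by equations $s_i/s_j=c$ with $c\in S$.

Now write $Z$ as the zero set of one polynomial, and a point of $S^n$ as $z=\gamma\delta$. Substitute
$$\operatorname{Re}z_j=\delta_j(\gamma_j+\gamma_j^{-1})/2,\qquad \operatorname{Im}z_j=\delta_j(\gamma_j-\gamma_j^{-1})/(2\sqrt{-1}).$$
The equation of $Z$ becomes $\sum c_is_i=0$, where each $s_i$ is a monomial in $\gamma$ times a monomial in $\delta$. Since $S=\Gamma\times\Delta$, each equation $s_i/s_j=c$ splits into a monomial equation in $\gamma$ and one in $\delta$. ∎

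**Lemma 3.** *Let $C\subseteq S^n\times S^k$ be linear.*

(a) *The set $\{y\in S^n:C_y=\emptyset\}$ is basic.*

(b) *There are a semialgebraic $K\subseteq\mathbb T^k$ and a linear $D\subseteq\Delta^k$ such that $C_y$ is a dense subset of $zKD$ whenever $(y,z)\in C$.*

*Proof.* For $H=\Gamma$ and for $H=\Delta$, let $u$ and $w$ be the $H$-components of $y$ and $z$. Note that $u$ is a semialgebraic function of $y$. The equations for $C_H$ can be written as
$$w_1^{a_{i1}}\cdots w_k^{a_{ik}}=\mu_i(u)\qquad(i=1,\dots,p).$$

(a) The fibre $C_y$ is empty exactly when one of these two systems has no solution $w\in H^k$. Diagonalize $(a_{ij})$ by invertible integer row and column operations. Solvability then becomes a finite conjunction of conditions $\mu(u)\in H^{[e]}$, with $\mu$ a monomial and $e\ge0$. If $e=0$, the negation of such a condition says that $\mu(u)\ne1$. If $e\ge1$, it says that $\mu(u)$ lies in one of the finitely many other cosets of $H^{[e]}$. Both conditions are basic.

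(b) Let $L_H\le H^k$ be the solution group of the system with all right sides replaced by $1$. Then $C_y=zL_\Gamma L_\Delta$ for $(y,z)\in C$. Take $D=L_\Delta$, and let $K$ be the closure of $L_\Gamma$. As a closed subgroup of $\mathbb T^k$, the set $K$ is the common kernel of finitely many characters, so it is semialgebraic. ∎

## 3. Elimination outside a thin set

Separating generic points from semialgebraic images of a small set is a familiar device; compare [D2], [DG] and [FM].

For a real polynomial $P(x,z)$ on $\mathbb R^d\times\mathbb R^{2k}$, put
$$N_P=\{x\in\mathbb R^d:\text{ for some }z\in S^k,\ P(x,z)=0\text{ but }P(\cdot,z)\text{ is not the zero polynomial}\}.$$
A **thin** set is a finite union of sets $N_P$. It is a countable union of proper algebraic subsets, so it has measure zero. In $\mathbb R^0$ it is empty.

A **$d$-set** is a finite union of sets $F(\mathbb R^d\times S^n)$ with $F:\mathbb R^d\times\mathbb C^n\to\mathbb R^m$ semialgebraic. The only $(-1)$-set is $\emptyset$. All $d$-sets are basic.

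**Lemma 4.** *Let $N\subseteq\mathbb R^{d+1}$ be thin. There are a thin $N'\subseteq\mathbb R^d$ and finitely many semialgebraic functions $\varphi_j:\mathbb R^d\times\mathbb C^k\to\mathbb R$ such that*
$$N_x\subseteq\bigcup_j\varphi_j(\{x\}\times S^k)\qquad\text{for all }x\notin N'.$$
*Consequently, $N$ is contained in a $d$-set.*

*Proof.* We may assume $N=N_P$, where $P=\sum_iP_i(x,z)t^i$. Let $N'=\bigcup_iN_{P_i}$. For $1\le j\le\deg_tP$, let $\varphi_j(x,z)$ be the $j$th smallest real root of $P(x,\cdot,z)$, or $0$ if this is undefined.

Suppose that $x\notin N'$ and that $z$ witnesses $(x,t)\in N$. Some $P_i(\cdot,z)$ is a nonzero polynomial, so $P_i(x,z)\ne0$. Thus $t$ is a root of the nonzero polynomial $P(x,\cdot,z)$, and $t=\varphi_j(x,z)$ for some $j$.

The last assertion follows by induction on $d$, since $N$ is covered by $N'\times\mathbb R$ and the images of $\mathbb R^d\times S^k$ under the maps $(x,z)\mapsto(x,\varphi_j(x,z))$. ∎

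For $X,Y\subseteq\mathbb R^d\times S^n$, write $X\approx Y$ if $X_x=Y_x$ for all $x$ outside some thin subset of $\mathbb R^d$. This equivalence relation respects Boolean operations and quantification over the $S$-coordinates. Call $X$ **almost basic** if $X\approx Y$ for some basic $Y\subseteq\mathbb R^d\times S^n$.

For a linear $C\subseteq S^n\times S^k$ and an *open* semialgebraic $U\subseteq\mathbb R^d\times\mathbb C^{n+k}$, define the basic set
$$[C,U]=\{(x,y)\in\mathbb R^d\times S^n:\exists z\in C_y\ (x,y,z)\in U\}.$$
For fixed $y$, this is an open condition on $x$.

**Lemma 5.** *Let $X\subseteq\mathbb R^d\times S^n$ be almost basic.*

(a) *$X\approx Y$ for some finite union $Y$ of sets $[C,U]$.*

(b) *The complement of $X$ in $\mathbb R^d\times S^n$ is almost basic.*

*Proof.* (a) Every semialgebraic set is a finite union of sets $\{P=0\}\cap U$ with $U$ open and semialgebraic. So we may assume that $X$ is defined in $\mathbb R^d\times S^n$ by
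$$\exists z\in S^k\ \bigl(P(x,y,z)=0\wedge(x,y,z)\in U\bigr).$$
For $x\notin N_P$ and $(y,z)\in S^{n+k}$, the equation $P(x,y,z)=0$ holds exactly when all coefficients of $P(\cdot,y,z)$ vanish. By Lemma 2, this says that $(y,z)$ lies in a fixed finite union of linear sets $C_i$. Hence $X\approx\bigcup_i[C_i,U]$.

(b) By (a), it suffices to show that the complement of $[C,U]$ is basic. Take $K$ and $D$ from Lemma 3(b). Since $U$ is open, a point $(x,y)\in\mathbb R^d\times S^n$ lies outside $[C,U]$ exactly when
$$C_y=\emptyset\quad\text{or}\quad\exists z\in C_y\ \ \forall\delta\in D\ \ \forall\theta\in K\ \ (x,y,z\theta\delta)\notin U.$$
The first alternative is basic by Lemma 3(a). In the second, (T) removes the quantifier over $K$. As $D$ is cut out of $\Delta^k$ by a semialgebraic condition, Lemma 1 shows that the condition beginning with $\forall\delta$ is basic. So the second alternative is basic too. ∎

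**Proposition 6.** *Let $X\subseteq\mathbb R^m$ be definable in $(\overline{\mathbb R},S)$. For every semialgebraic map $F:\mathbb R^d\times\mathbb C^n\to\mathbb R^m$, the set*
$$F^*X=\{(x,y)\in\mathbb R^d\times S^n:F(x,y)\in X\}$$
*is almost basic.*

*Proof.* We use induction on a formula defining $X$, for all $d$, $n$ and $F$ at once. Atomic formulas define basic sets, disjunction is immediate, and negation is Lemma 5(b). It remains to treat $X=\{v:\exists t\ (v,t)\in X'\}$, assuming the result for $X'$.

Apply the inductive hypothesis to the map $(x,t,y)\mapsto(F(x,y),t)$, and then apply Lemma 5(a). We get a thin $N\subseteq\mathbb R^{d+1}$ and a finite union $Y$ of sets $[C,U]$ such that
$$(F(x,y),t)\in X'\iff(x,t,y)\in Y\qquad\text{for }(x,t)\notin N,\ y\in S^n.\tag{2}$$
Take $N'$ and $\varphi_j$ from Lemma 4. We claim that, for $x\notin N'$ and $y\in S^n$,
$$F(x,y)\in X\iff \bigl(\exists t\ (x,t,y)\in Y\bigr)\ \vee\ \bigvee_j\exists z\in S^k\ \bigl(F(x,y),\varphi_j(x,z)\bigr)\in X'.\tag{3}$$

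Suppose $(F(x,y),t)\in X'$. If $t\notin N_x$, the first alternative holds by (2). If $t\in N_x$, the second holds by Lemma 4.

Conversely, the second alternative clearly gives $F(x,y)\in X$. If the first holds, then $\{t:(x,t,y)\in Y\}$ is nonempty and open. It therefore contains a point outside the countable set $N_x$, and (2) gives $F(x,y)\in X$. This proves (3).

The first alternative in (3) is basic. The second is almost basic, by the inductive hypothesis for $X'$ and the maps $(x,y,z)\mapsto(F(x,y),\varphi_j(x,z))$. ∎

## 4. Proof of the theorem

**Part 1.** Let $X\subseteq\mathbb R^m$ be definable, and let $Z_d=\bigcup_iF_i(\mathbb R^d\times S^{n_i})$ be a $d$-set in $\mathbb R^m$, with $d\ge0$. By Proposition 6 and Lemma 4, there are basic sets $Y_i\subseteq\mathbb R^d\times S^{n_i}$ and $(d-1)$-sets $N_i\subseteq\mathbb R^d$ such that $F_i^*X$ and $Y_i$ agree over every $x\notin N_i$. Put
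$$B_d=\bigcup_iF_i(Y_i),\qquad Z_{d-1}=\bigcup_iF_i(N_i\times S^{n_i}).$$
Then $B_d$ is basic, and $Z_{d-1}$ is a $(d-1)$-set contained in $Z_d$. If $v=F_i(x,y)$ lies outside $Z_{d-1}$, then $x\notin N_i$, so $v\in X$ exactly when $(x,y)\in Y_i$. Hence
$$X\cap(Z_d\setminus Z_{d-1})=B_d\setminus Z_{d-1}.$$
Start with $Z_m=\mathbb R^m$ and descend to $Z_{-1}=\emptyset$. This gives
$$X=\bigcup_{d=0}^m\,(B_d\setminus Z_{d-1}).$$

**Part 2.** First let $X$ be any open set definable in $(\overline{\mathbb R},S)$. Apply Proposition 6 with $n=0$ and $F=\mathrm{id}$, and then Lemma 5(a). Outside a thin set, $X$ agrees with a finite union $V$ of open sets
$$\{x:\exists z\in C\ (x,z)\in U\},$$
where $C$ is linear and nonempty. Choose $c\in C$. By Lemma 3(b), the displayed set equals
$$\{x:\exists\theta\in K\ \exists\delta\in D\ (x,c\theta\delta)\in U\}.$$
So $V$ is definable in $(\overline{\mathbb R},\Delta)$. Two open sets that agree outside a null set have the same closure. Hence $\overline X=\overline V$ is definable in $(\overline{\mathbb R},\Delta)$.

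To recover an open set itself, we use a metric version of the argument in [BH, Theorem 2.3]. Let $O\subsetneq\mathbb R^m$ be open and definable in $(\overline{\mathbb R},S)$. The function $\rho(x)=\operatorname{dist}(x,\mathbb R^m\setminus O)$ is continuous and definable. Apply the previous paragraph to $X=\{(x,t):t>\rho(x)\}$. Its closure $\overline X=\{(x,t):t\ge\rho(x)\}$ is definable in $(\overline{\mathbb R},\Delta)$, and therefore so is
$$O=\{x:(x,0)\notin\overline X\}.\qquad∎$$
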